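\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\into}{\int_{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\hlog}{\mathcal{H}_{\log}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\weak}{\rightharpoonup}

\title[Three solutions for logarithmic double phase problems]{An elementary proof of the three solutions theorem for logarithmic double phase problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arora, Crespo-Blanco and Winkert that the superlinear problem
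\[
\mathcal{G}u=f(x,u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\]
where $\mathcal G$ is the logarithmic double phase operator with variable exponents, has a nontrivial nonnegative solution, a nontrivial nonpositive solution and a sign-changing solution with two nodal domains. The proof rests on weak compactness and on the intermediate and mean value theorems in one real variable. It uses no deformation lemma, mountain pass theorem, degree theory or Poincar\'e-Miranda theorem. Four hypotheses of the original statement turn out to be superfluous. We also show that superlinearity, which the original proof uses, does not follow from the listed hypotheses, and we replace it by a weaker condition that is necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}

Double phase integrals
\[
u\mapsto\into\big(|\nabla u|^p+\mu(x)|\nabla u|^q\big)\dx
\]
go back to the work of Zhikov \cite{Zhikov} on composite materials, and a borderline version, in which the two phases differ by a logarithm, was studied by Baroni--Colombo--Mingione \cite{BCM}. Arora--Crespo-Blanco--Winkert \cite{ACW} combined the logarithm with variable exponents in the functional
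\begin{equation}\label{eq:I}
I(u)=\into\left(\frac{|\nabla u|^{p(x)}}{p(x)}+\mu(x)\frac{|\nabla u|^{q(x)}}{q(x)}\log(e+|\nabla u|)\right)\dx,
\end{equation}
whose Euler-Lagrange operator is
\begin{align*}
\mathcal Gu=-\operatorname{div}\bigg(&|\nabla u|^{p(x)-2}\nabla u\\
&+\mu(x)\left[\log(e+|\nabla u|)+\frac{|\nabla u|}{q(x)(e+|\nabla u|)}\right]|\nabla u|^{q(x)-2}\nabla u\bigg).
\end{align*}
Their main existence result \cite[Theorem 7.3]{ACW} concerns the problem
\begin{equation}\label{eq:problem}
\mathcal Gu=f(x,u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $f$ is subcritical and $f(x,t)/|t|^{q_+}$, with $q_+=\max q$, increases in $t$ on both half-lines. Under several further hypotheses, it provides nontrivial weak solutions $u_0\ge0$ and $v_0\le0$, and a sign-changing weak solution $w_0$ with two nodal domains.

In \cite{ACW} the solutions $u_0$ and $v_0$ come from the mountain pass theorem, by way of the Cerami condition and the (S$_+$)-property of $\mathcal G$. The solution $w_0$ minimizes the energy on the set $\Ne_0$ of functions whose positive and negative parts both lie on the Nehari manifold $\Ne$. It exists because the energy is coercive and bounded away from zero on $\Ne$, and it solves the equation by the quantitative deformation lemma and the Poincar\'e-Miranda theorem. A two-dimensional topological argument is the customary last step. We refer to Bartsch--Weth--Willem \cite{BWW} for semilinear equations, to Derlet--Genoud \cite{DG} for the $p$-Laplacian, and to Liu--Dai \cite{LD}, Gasi\'nski--Winkert \cite{GW} and Crespo-Blanco--Winkert \cite{CW} for double phase problems.

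Our aim is a proof that needs none of these tools. It is based on two observations. The first is that a minimizing sequence need not be shown to be bounded. A point of $\Ne$ maximizes the energy on its ray, so it suffices that the rays converge, and for this we rescale the sequence to $I=1$. The second is that a single real parameter brings a perturbation of $w_0$ back to $\Ne_0$. Write $w^+=\max\{w,0\}$ and $w^-=\min\{w,0\}$ (the sign of $w^-$ differs from that in \cite{ACW}), and consider
\[
sw_0^++w_0^-+\eps v .
\]
By the intermediate value theorem there is an $s$ near $1$ for which the positive and negative parts of this function are sent to $\Ne$ by the \emph{same} factor. Comparing energies then gives the equation tested with $v$. All this happens in a space of dimension at most three, so even the Fr\'echet differentiability of the energy is not required.

The resulting Theorem \ref{th:main} dispenses with four hypotheses of \cite[Theorem 7.3]{ACW}: the monotonicity of $p$ in one direction, the condition (f$_4'$) on the behavior at $t=0$, and the conditions (f$_5$) and (f$_6$), which compare $f(x,t)t$ with the primitive of $f$.

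One point in the original statement needs a correction. Its proof uses the superlinearity condition (f$_3$) recalled in Section \ref{sec:energy}, which is asserted in \cite[Lemma 6.2]{ACW} to follow from the monotonicity of $f(x,t)/|t|^{q_+}$. This implication fails, and in Example \ref{ex:examples} all the listed hypotheses hold while \eqref{eq:problem} has only the trivial solution. So the theorem has to be read with (f$_3$) included. We assume less, namely that some $z$ in the energy space satisfies
\[
\into f(x,z^+)z^+\dx>0\qquad\text{and}\qquad\into f(x,z^-)z^-\dx>0 .
\]
This follows from (f$_3$), and every sign-changing solution is such a $z$. Hence we prove \cite[Theorem 7.3]{ACW} in every case in which its conclusion is true, and likewise Theorems 6.10, 6.11 and 7.2 of that paper. No result of \cite{ACW} is used.

Several of the ideas below come from earlier work. Minimization on $\Ne_0$ and the energy argument that counts nodal domains are found in Castro--Cossio--Neuberger \cite{CCN}. They also use a one-dimensional crossing argument, for a path deformed inside the $C^1$ Nehari manifold of a semilinear problem, and this is the closest precedent we know for our second observation. The exclusion of a vanishing weak limit and the comparison of energies by the mean value theorem appear in Szulkin--Weth \cite{SW}; see Figueiredo--Ramos Quoirin \cite{FRQ} for nonhomogeneous operators. There the rescaled sequence serves to prove boundedness, whereas here it yields the minimizer, in the spirit of the fibering method (see Dr\'abek--Pohozaev \cite{DP}). Perturbation in one fixed direction, instead of an abstract deformation, was used by Liu--Wang--Wang \cite{LWW}. Our proof that $u_0$ is a solution is essentially the version of their argument in Figueiredo--Ramos Quoirin--Silva \cite[Theorem 2.1]{FRS}, where some rays are also allowed to miss $\Ne$.

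Section \ref{sec:space} collects the few facts we need about the function space, and Section \ref{sec:energy} describes the energy along rays. The solutions of constant sign are obtained in Section \ref{sec:constant} and the sign-changing one in Section \ref{sec:sign}. In Section \ref{sec:nodal} we count its nodal domains, state the complete theorem and give two examples.

\section{Function space and preliminaries}\label{sec:space}

For $h\in C(\overline\Omega)$ let $h_-$ and $h_+$ be its minimum and maximum. We put $p_-^*=Np_-/(N-p_-)$ if $p_-<N$, and $p_-^*=\infty$ otherwise. The following hypothesis is in force throughout.
\begin{enumerate}[leftmargin=1.2cm]
\item[(H)] $\Omega\subset\R^N$, $N\ge2$, is a bounded Lipschitz domain, $0\le\mu\in L^\infty(\Omega)$, and $p,q\in C(\overline\Omega)$ satisfy $1<p\le q$ on $\overline\Omega$ and $q_++1<p_-^*$.
\end{enumerate}
This is (H$_3$) of \cite{ACW} without the monotonicity condition on $p$. For $t\geq0$ set
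\begin{align*}
\hlog(x,t)&=t^{p(x)}+\mu(x)t^{q(x)}\log(e+t),\\
G(x,t)&=\frac{t^{p(x)}}{p(x)}+\mu(x)\frac{t^{q(x)}}{q(x)}\log(e+t),\\
g(x,t)=\partial_tG(x,t)&=t^{p(x)-1}+\mu(x)t^{q(x)-1}\left[\log(e+t)+\frac{t}{q(x)(e+t)}\right].
\end{align*}
Both summands of $g$ are nondecreasing in $t$ and vanish at $t=0$. Hence $\hlog(x,\cdot)$ is convex, and $\xi\mapsto G(x,|\xi|)$ is convex and $C^1$ on $\R^N$. We also have
\begin{equation}\label{eq:compare}
\hlog/q_+\le G\le\hlog\qquad\text{and}\qquad tg(x,t)\le2\hlog(x,t).
\end{equation}
Since $\log(e+t)/t$ decreases to $0$, the quotient $\hlog(x,t)/t^{q_++1}$ is decreasing, and
\begin{equation}\label{eq:quotient}
\frac{g(x,t)}{t^{q_+}}=t^{p(x)-1-q_+}+\mu(x)t^{q(x)-q_+}\left[\frac{\log(e+t)}{t}+\frac1{q(x)(e+t)}\right]
\end{equation}
decreases strictly from $\infty$ to $0$ on $(0,\infty)$.

The space $L^{\hlog}(\Omega)$ consists of the measurable $u$ with $\into\hlog(x,|u|)\dx<\infty$ and carries the norm
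\[
\|u\|_{\hlog}=\inf\left\{\lambda>0\colon\into\hlog(x,|u|/\lambda)\dx\le1\right\}.
\]
Our energy space $X=W_0^{1,\hlog}(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in the corresponding Sobolev space, normed by $\|u\|_{\hlog}+\|\nabla u\|_{\hlog}$. We use one general result from Harjulehto--H\"ast\"o \cite[Theorems 6.1.4 and 6.1.9]{HH}: if $\Phi$ is a convex generalized $\Phi$-function with $L^\Phi(\Omega)\subset L^1_{\mathrm{loc}}(\Omega)$, and if $\Phi(x,t)/t^{\alpha}$ is nondecreasing and $\Phi(x,t)/t^{\beta}$ is nonincreasing in $t$ for some $1<\alpha\le\beta<\infty$, then $W_0^{1,\Phi}(\Omega)$ is a reflexive Banach space. We also recall that a Sobolev function $u$ satisfies
\begin{equation}\label{eq:level}
\nabla u^\pm=1_{\{\pm u>0\}}\nabla u\qquad\text{and}\qquad\nabla u=0\quad\text{a.e. on }\{u=0\}.
\end{equation}

\begin{lemma}\label{le:space}
The space $X$ is reflexive, embeds compactly into $L^r(\Omega)$ for $1\le r<p_-^*$, and has the equivalent norm $\|u\|=\|\nabla u\|_{\hlog}$. If $u\in X$, then $u^\pm\in X$.
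\end{lemma}

\begin{proof}
We may assume $r\ge q_++1$. Then $t^{p_-}-1\le\hlog(x,t)\le C(1+t^r)$, so $L^r(\Omega)\hookrightarrow L^{\hlog}(\Omega)\hookrightarrow L^{p_-}(\Omega)$. The quoted result applies with $\alpha=p_-$ and $\beta=q_++1$. Moreover $X\hookrightarrow W_0^{1,p_-}(\Omega)$, which embeds compactly into $L^r(\Omega)$, and
\[
\|u\|_{\hlog}\le C\|u\|_r\le C'\|\nabla u\|_{p_-}\le C''\|\nabla u\|_{\hlog}\qquad\text{for }u\in X.
\]
Finally, let $u_n\in C_0^\infty(\Omega)$ converge to $u$ in $X$. The functions $u_n^\pm\in W_0^{1,r}(\Omega)\subset X$ are bounded in $X$ and converge to $u^\pm$ in $L^r(\Omega)$. By reflexivity, $u^\pm\in X$.
\end{proof}

By \eqref{eq:compare} and convexity, the functional $I$ in \eqref{eq:I} is finite and convex on $X$, is positive except at $0$, and satisfies
\begin{equation}\label{eq:Igrowth}
I(tu)\ge tI(u)\quad\text{for }t\ge1,\qquad\qquad\|u\|\le q_+\quad\text{if }I(u)\le1 .
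\end{equation}

\section{Energy functional and Nehari manifold}\label{sec:energy}

From now on $f\colon\Omega\times\R\to\R$ satisfies the next three conditions, labeled as in \cite{ACW}, and $F(x,t)=\int_0^tf(x,s)\,\mathrm ds$.
\begin{enumerate}[leftmargin=1.2cm]
\item[(f$_1$)] $f$ is a Carath\'eodory function.
\item[(f$_2$)] There are $C>0$ and $1<r<p_-^*$ with $|f(x,t)|\le C(1+|t|^{r-1})$ for a.a.\ $x$ and all $t$.
\item[(f$_3'$)] For a.a.\ $x$, the quotient $f(x,t)/|t|^{q_+}$ is nondecreasing in $t$ on $(-\infty,0)$ and on $(0,\infty)$.
\end{enumerate}
The variable exponent $r(\cdot)$ allowed in \cite{ACW} is covered by taking $r=r_+$. The condition
\begin{enumerate}[leftmargin=1.2cm]
\item[(P)] there is $z\in X$ with $\into f(x,z^+)z^+\dx>0$ and $\into f(x,z^-)z^-\dx>0$
\end{enumerate}
will be assumed where stated. It takes the place of
\begin{enumerate}[leftmargin=1.2cm]
\item[(f$_3$)] $F(x,t)/\big(|t|^{q_+}\log(e+|t|)\big)\to\infty$ as $|t|\to\infty$, uniformly for a.a.\ $x$.
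\end{enumerate}

For $u,v\in X$ we define
\begin{align*}
\ph(u)&=I(u)-\into F(x,u)\dx,\\
\langle\ph'(u),v\rangle&=\into\left(g(x,|\nabla u|)\frac{\nabla u}{|\nabla u|}\cdot\nabla v-f(x,u)v\right)\dx,\qquad\gamma(u)=\langle\ph'(u),u\rangle,
\end{align*}
where the term containing $g$ is read as $0$ if $\nabla u=0$. A weak solution of \eqref{eq:problem} is a function $u\in X$ with $\langle\ph'(u),v\rangle=0$ for all $v\in X$. The first lemma does not use (f$_3'$).

\begin{lemma}\label{le:energy}
The functional $\ph$ has the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $u_n\weak u$ in $X$, then $\into F(x,u_n)\dx\to\into F(x,u)\dx$ and $\ph(u)\le\liminf\ph(u_n)$.
\item If $u,v\in X$ and $uv=0$ a.e., then $\ph(u+v)=\ph(u)+\ph(v)$ and $\langle\ph'(u+v),u\rangle=\gamma(u)$.
\item On every finite-dimensional subspace $V\subset X$, the functional $\ph$ is $C^1$ with derivative $\ph'$, and the maps $w\mapsto\gamma(w^\pm)$ are continuous.
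\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{le:space}, $u_n\to u$ in $L^r(\Omega)$, and the integral of $F$ is continuous on this space by (f$_1$) and (f$_2$). The convex functional $I$ is lower semicontinuous by Fatou's lemma, hence weakly lower semicontinuous.

(ii) By \eqref{eq:level}, one of the pairs $(u,\nabla u)$ and $(v,\nabla v)$ vanishes at almost every point.

(iii) Fix a basis $e_1,\dots,e_m$ of $V$ and $R>0$, and put $U_0=R\sum|e_i|$ and $U_1=R\sum|\nabla e_i|$. If the coordinates of $w,v\in V$ are bounded by $R$, then by \eqref{eq:compare} and (f$_2$) the integrand of $\langle\ph'(w),v\rangle$ is dominated by
\[
2\hlog(x,U_1)+C(U_0+U_0^r)\in L^1(\Omega).
\]
So we may differentiate under the integral sign, and the derivative is continuous. The same function dominates the integrand of $\gamma(w^\pm)$, which is
\[
1_{\{\pm w>0\}}\big(g(x,|\nabla w|)|\nabla w|-f(x,w)w\big).
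\]
If $w_n\to w$ in $V$, these integrands converge a.e. Indeed, where $w\ne0$ the indicator for $w_n$ eventually equals the one for $w$, and a.e.\ on $\{w=0\}$ the bracket tends to $0$ by \eqref{eq:level}. Dominated convergence gives $\gamma(w_n^\pm)\to\gamma(w^\pm)$.
\end{proof}

The Nehari manifold and its sign-changing counterpart are
\[
\Ne=\{u\in X\setminus\{0\}\colon\gamma(u)=0\},\qquad\Ne_0=\{w\in X\colon w^+,w^-\in\Ne\}.
\]

\begin{proposition}\label{pr:rays}
For each $u\in X\setminus\{0\}$ exactly one of the following holds.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item There is $\tau(u)>0$ such that $\gamma(tu)$ is positive for $0<t<\tau(u)$, zero for $t=\tau(u)$ and negative for $t>\tau(u)$.
\item $\gamma(tu)>0$ and $\into f(x,tu)u\dx\le0$ for all $t>0$, and $\ph(tu)\to\infty$ as $t\to\infty$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:max}
\ph(u)=\max_{t>0}\ph(tu)>0\qquad\text{for all }u\in\Ne .
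\end{equation}
\end{proposition}

\begin{proof}
For $t>0$ we have $\gamma(tu)/t^{q_++1}=a_u(t)-b_u(t)$, where
\[
a_u(t)=\into\frac{g(x,t|\nabla u|)}{t^{q_+}}|\nabla u|\dx,\qquad b_u(t)=\into\frac{f(x,tu)}{t^{q_+}}u\dx .
\]
By \eqref{eq:quotient} and monotone convergence, $a_u$ decreases strictly from $\infty$ to $0$. By (f$_3'$), $b_u$ is nondecreasing. So the continuous function $a_u-b_u$ is strictly decreasing and is positive near $0$. If it has a zero, (a) holds. Otherwise $b_u(t)\le b_u(s)<a_u(s)$ for all $s\ge t$, and $s\to\infty$ gives $b_u\le0$. Since
\begin{equation}\label{eq:Fb}
\into F(x,tu)\dx=\int_0^ts^{q_+}b_u(s)\,\mathrm ds,
\end{equation}
we then have $\ph(tu)\ge I(tu)\to\infty$, and (b) holds. Finally, \eqref{eq:max} follows from (a), because $\ph(0)=0$ and $\frac{\mathrm d}{\mathrm dt}\ph(tu)=\gamma(tu)/t$.
\end{proof}

We say that $\tau(u)$ \emph{exists} if $u\ne0$ and (a) holds. In that case $\tau(u)u\in\Ne$. For the function $z$ in (P), both $\tau(z^+)$ and $\tau(z^-)$ exist, since (b) fails at $t=1$.

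\begin{lemma}\label{le:tau}
Let $V\subset X$ be a finite-dimensional subspace. The set of $w\in V$ for which $\tau(w^+)$ exists is open in $V$, and $w\mapsto\tau(w^+)$ is continuous on it. The same is true with $w^-$ in place of $w^+$.
\end{lemma}

\begin{proof}
Let $0<s<t$. By Proposition \ref{pr:rays}, $\tau(w^\pm)$ exists and lies in $(s,t)$ if and only if $\gamma((sw)^\pm)>0>\gamma((tw)^\pm)$. This is an open condition on $w\in V$ by Lemma \ref{le:energy}(iii).
\end{proof}

All three minimizers will come from the next statement.

\begin{proposition}\label{pr:compact}
Let $u_n\in\Ne$ and $\ph(u_n)\to c<\infty$. Then there are $u\in\Ne$ with $\ph(u)\le c$ and numbers $s_n>0$ such that $s_nu_n\to u$ a.e.\ along a subsequence.
\end{proposition}

\begin{proof}
Let $y_n$ be the positive multiple of $u_n$ with $I(y_n)=1$. By \eqref{eq:Igrowth} and Lemma \ref{le:space} we may assume that $y_n\to y$ weakly in $X$ and a.e. By \eqref{eq:max},
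\[
\ph(ty_n)\le\ph(u_n)\qquad\text{for all }t>0 .
\]
If $y=0$, then \eqref{eq:Igrowth} and Lemma \ref{le:energy}(i) give $t\le c$ for every $t\ge1$, which is absurd. So $y\ne0$, and Lemma \ref{le:energy}(i) gives $\ph(ty)\le c$ for all $t>0$. This excludes case (b) of Proposition \ref{pr:rays}, and we take $u=\tau(y)y$.
\end{proof}

\section{Constant sign solutions}\label{sec:constant}

By (f$_3'$), we have $f(x,t)\le f(x,1)t^{q_+}$ and $f(x,-t)\ge f(x,-1)t^{q_+}$ for $0<t<1$. Hence $f(x,0)=0$ for a.a.\ $x$. The energy associated with the truncated right-hand side $f(x,t^+)$ is therefore
\[
\ph_+(w)=I(w)-\into F(x,w^+)\dx=\ph(w^+)+I(w^-),
\]
and Lemma \ref{le:energy} applies to it as well.

\begin{theorem}\label{th:constant}
Assume \textnormal{(H)}, \textnormal{(f$_1$)}, \textnormal{(f$_2$)}, \textnormal{(f$_3'$)} and \textnormal{(P)}. Then \eqref{eq:problem} has nontrivial weak solutions $u_0\ge0$ and $v_0\le0$.
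\end{theorem}

\begin{proof}
The set $\{u\in\Ne\colon u\ge0\}$ contains $\tau(z^+)z^+$. By \eqref{eq:max} and Proposition \ref{pr:compact}, $\ph$ attains its infimum over this set at some $u_0$.

Fix $v\in X$ and work in the span of $u_0$ and $v$. By Lemma \ref{le:tau}, $t_\eps=\tau((u_0+\eps v)^+)$ exists for small $\eps>0$ and tends to $1$ as $\eps\to0$. Minimality and \eqref{eq:max} give
\[
\ph_+\big(t_\eps(u_0+\eps v)\big)\ge\ph\big(t_\eps(u_0+\eps v)^+\big)\ge\ph(u_0)\ge\ph(t_\eps u_0)=\ph_+(t_\eps u_0).
\]
By the mean value theorem, $\langle\ph_+'(t_\eps(u_0+\eta v)),v\rangle\ge0$ for some $\eta\in(0,\eps)$. Letting $\eps\to0$, we obtain $\langle\ph'(u_0),v\rangle=\langle\ph_+'(u_0),v\rangle\ge0$. The same holds for $-v$, so $u_0$ is a weak solution.

The function $-f(x,-t)$ satisfies the same hypotheses as $f$. We take for $v_0$ the negative of the solution just constructed for this right-hand side.
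\end{proof}

\section{Sign-changing solution}\label{sec:sign}

\begin{proposition}\label{pr:min}
If \textnormal{(P)} holds, then $\ph$ attains its infimum over $\Ne_0$.
\end{proposition}

\begin{proof}
The set $\Ne_0$ contains $\tau(z^+)z^++\tau(z^-)z^-$. Let $(w_n)$ be a minimizing sequence. Since $\ph(w_n)=\ph(w_n^+)+\ph(w_n^-)$ and both terms are positive, we may assume that both converge. We apply Proposition \ref{pr:compact} to $(w_n^+)$ and then, along the resulting subsequence, to $(w_n^-)$. This gives $u,v\in\Ne$ with $\ph(u)+\ph(v)\le\inf_{\Ne_0}\ph$. As they are a.e.\ limits of positive multiples of $w_n^+$ and $w_n^-$, we have $u\ge0\ge v$ and $uv=0$. Thus $u+v\in\Ne_0$, and it is a minimizer by Lemma \ref{le:energy}(ii).
\end{proof}

The next proof replaces the deformation lemma and the Poincar\'e-Miranda theorem.

\begin{proposition}\label{pr:critical}
Every minimizer $w_0$ of $\ph$ over $\Ne_0$ is a weak solution of \eqref{eq:problem}.
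\end{proposition}

\begin{proof}
Fix $v\in X$, let $V$ be the span of $w_0^+$, $w_0^-$ and $v$, and put
\[
w_{s,\eps}=sw_0^++w_0^-+\eps v,\qquad\tau_\pm(s,\eps)=\tau\big((w_{s,\eps})^\pm\big).
\]
By Lemma \ref{le:tau}, the functions $\tau_\pm$ are defined and continuous near $(1,0)$. Clearly
\[
\tau_+(s,0)=1/s\qquad\text{and}\qquad\tau_-(s,0)=1 .
\]
Let $\delta>0$ be small. The difference $\tau_+-\tau_-$ is positive at $(1-\delta,0)$ and negative at $(1+\delta,0)$. Choose $\eps\in(0,\delta)$ such that it has the same signs at $(1-\delta,\eps)$ and $(1+\delta,\eps)$. By the intermediate value theorem there is $s\in(1-\delta,1+\delta)$ with
\[
\tau_+(s,\eps)=\tau_-(s,\eps)=:t .
\]
This means that $tw_{s,\eps}\in\Ne_0$. Minimality, Lemma \ref{le:energy}(ii) and \eqref{eq:max} now give
\[
\ph(tw_{s,\eps})\ge\ph(w_0^+)+\ph(w_0^-)\ge\ph(tsw_0^+)+\ph(tw_0^-)=\ph(tw_{s,0}).
\]
By the mean value theorem, $\langle\ph'(tw_{s,\eta}),v\rangle\ge0$ for some $\eta\in(0,\eps)$. As $\delta\to0$ we have $(s,\eps)\to(1,0)$, hence $t\to1$ and $tw_{s,\eta}\to w_0$ in $V$. Lemma \ref{le:energy}(iii) yields $\langle\ph'(w_0),v\rangle\ge0$. Replacing $v$ by $-v$ gives equality.
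\end{proof}

\section{Nodal domains}\label{sec:nodal}

Since weak solutions are not known to be continuous, we use the notion of nodal domain from \cite{CW,ACW}. Call a Borel set $A\subset\Omega$ \emph{admissible} for $w\in X$ if $w1_A\in X\setminus\{0\}$ and either $w\ge0$ a.e.\ on $A$ or $w\le0$ a.e.\ on $A$. A \emph{nodal domain} of $w$ is an admissible set $A$ such that $|A\setminus B|=0$ for every admissible $B\subset A$. Sets that differ by a null set are identified.

\begin{proposition}\label{pr:nodal}
If $w_0$ minimizes $\ph$ over $\Ne_0$, then its nodal domains are exactly $\{w_0>0\}$ and $\{w_0<0\}$.
\end{proposition}

\begin{proof}
These two sets are disjoint and admissible. It therefore suffices to show that every admissible set $A$ contains one of them up to a null set. Suppose that $w_0\ge0$ a.e.\ on $A$; the other case is symmetric. Put
\[
u=w_01_A\in X\setminus\{0\},\qquad v=w_0^+-u\in X .
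\]
Then $w_0=u+v+w_0^-$, and the product of any two of these summands vanishes a.e. By Proposition \ref{pr:critical} we may test the equation with $u$ and $v$, and Lemma \ref{le:energy}(ii) gives $\gamma(u)=\gamma(v)=0$. Hence $u+w_0^-\in\Ne_0$, and
\[
\ph(v)=\ph(w_0)-\ph(u+w_0^-)\le0 .
\]
By \eqref{eq:max}, $v\notin\Ne$. Thus $v=0$, that is, $\{w_0>0\}\setminus A$ is a null set.
\end{proof}

We can now state the complete result.

\begin{theorem}\label{th:main}
Assume \textnormal{(H)}, \textnormal{(f$_1$)}, \textnormal{(f$_2$)} and \textnormal{(f$_3'$)}. Then the following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Condition \textnormal{(P)} holds.
\item Problem \eqref{eq:problem} has nontrivial weak solutions $u_0,v_0,w_0\in W_0^{1,\hlog}(\Omega)$, where $u_0\ge0$, $v_0\le0$, and $w_0$ changes sign and has exactly two nodal domains.
\end{enumerate}
Both statements are true if $f$ satisfies \textnormal{(f$_3$)}.
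\end{theorem}

\begin{proof}
Theorem \ref{th:constant} and Propositions \ref{pr:min}, \ref{pr:critical} and \ref{pr:nodal} show that (i) implies (ii). Conversely, testing the equation for $w_0$ with $w_0^\pm$ gives
\[
\into f(x,w_0^\pm)w_0^\pm\dx=\into g(x,|\nabla w_0^\pm|)|\nabla w_0^\pm|\dx>0,
\]
which is (P).

Now assume (f$_3$). Together with (f$_2$) it gives $F(x,t)\ge|t|-C$, so $\into F(x,tu)\dx\to\infty$ as $t\to\infty$ for every $u\in X\setminus\{0\}$. By \eqref{eq:Fb}, the nondecreasing function $b_u$ is positive for all large $t$. Applying this to $u=\zeta^\pm$ for a sign-changing $\zeta\in C_0^\infty(\Omega)$, we obtain (P) with $z=t\zeta$ and $t$ large.
\end{proof}

The first example below shows that the hypotheses listed in \cite[Theorem 7.3]{ACW} have to be supplemented. The second shows that (P) is strictly weaker than (f$_3$).

\begin{example}\label{ex:examples}
(i) Besides (H$_3$), (f$_1$), (f$_2$) and (f$_3'$), that theorem lists the following conditions. Here $\kappa\approx0.318$ is an absolute constant and $D(x,t)=f(x,t)t-q_+(1+\kappa/q_-)F(x,t)$.
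\begin{enumerate}[leftmargin=1.2cm]
\item[(f$_4'$)] $F(x,t)/|t|^{p(x)}\to0$ as $t\to0$, uniformly in $x$.
\item[(f$_5$)] The lower limits of $D(x,t)/|t|^{l(x)}$ as $t\to\infty$ and of $D(x,t)/|t|^{\tilde l(x)}$ as $t\to-\infty$ are at least some $K>0$, uniformly in $x$, for continuous exponents $l,\tilde l>1$ with $(r_+-p_-)N/p_-<\min\{l_-,\tilde l_-\}<r_+$.
\item[(f$_6$)] $D\ge0$.
\end{enumerate}
Take $N=3$, $p=q=2$ and any $0\le\mu\in L^\infty(\Omega)$. Then (H$_3$) holds, as $q_++1=3<6=p_-^*$. Choose $2<\sigma<2+\kappa$ and
\[
f(x,t)=-|t|^{\sigma-2}t .
\]
Conditions (f$_1$), (f$_2$) and (f$_4'$) hold, with $r=3$. Since $\sigma<3$, the quotient $f(x,t)/|t|^2=-|t|^{\sigma-3}\operatorname{sgn}t$ is strictly increasing on both half-lines, so (f$_3'$) holds. Finally,
\[
D(x,t)=\left(\frac{2+\kappa}{\sigma}-1\right)|t|^\sigma,
\]
which gives (f$_6$), and also (f$_5$) with $l=\tilde l=\sigma\in(3/2,3)$. However, $f(x,t)t\le0$, so testing \eqref{eq:problem} with $u$ shows that $u=0$ is the only weak solution.

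(ii) Assume (H) and let $f(x,t)=m(x)|t|^{q_+-1}t$, where $m\in L^\infty(\Omega)$ is positive on some ball $B\subset\Omega$ and negative on a set of positive measure. Then (f$_1$), (f$_2$) and (f$_3'$) hold, while (f$_3$) fails. Every sign-changing $z\in C_0^\infty(B)$ satisfies (P), so Theorem \ref{th:main} provides the three solutions.
\end{example}

\end{document}
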